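\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand\ad{{\mathsf{AD}}}
\newcommand\zfc{{\mathsf{ZFC}}}
\newcommand\kp{{\mathsf{KP}}}
\newcommand\Ord{{\mathsf{Ord}}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\G{\mathcal{G}}
\newcommand\NN{\mathcal{N}}
\newcommand{\PI}{\boldsymbol\Pi}
\newcommand{\SIGMA}{\boldsymbol\Sigma}
\newcommand{\DELTA}{\boldsymbol\Delta}

\begin{document}
\title{$F_\sigma$ Games of Countable Length and Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

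\begin{abstract}
Let $\theta\geq\omega^2$ be a countable, additively indecomposable ordinal. We show that $F_\sigma$ games of length $\theta$ are determined if, and only if, there is an admissible set which contains $\R$, satisfies determinacy for all games shorter than $\theta$, and obeys a generalization of $\Pi^+_1$-reflection. The case $\theta=\omega^2$ is a theorem of Aguilera.

The proof rests on a transfer theorem which holds at every level of the Borel hierarchy. For instance, if $\lambda\geq\omega^2$ is a countable limit ordinal, then $\SIGMA^0_\xi$ games on $\N$ of length $\omega\cdot\lambda$ are determined exactly when $\SIGMA^0_\xi$ games on $\R$ of length $\lambda$ are.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This article concerns the strength, over $\zfc$, of $F_\sigma$-determinacy for games on $\N$ longer than $\omega^2$. Aguilera \cite{AgF} proved that $F_\sigma$ games of length $\omega^2$ are determined if, and only if, some admissible set containing $\R$ satisfies $\ad$ and is \emph{$\Pi^+_1$-reflecting}, that is, reflects the $\Pi_1$ facts true of it in the next admissible set. We extend this theorem to every countable length $\omega^\alpha$ with $\alpha\geq 2$.

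The $\Sigma_1$ facts about the next admissible set are those expressed by open games over the given set. The appropriate principle for length $\theta$ is obtained by allowing each round of such a game to include a game on $\N$ shorter than $\theta$. Throughout, $\theta\geq\omega^2$ is countable and additively indecomposable, admissible sets are transitive, and $\ad_\gamma$ (respectively, $\ad_{<\theta}$) asserts that all games on $\N$ of length $\gamma$ (respectively, of length ${<}\theta$) are determined.

\begin{definition}\label{DefReflecting}
Let $B$ be a transitive set and let $\psi$ be a $\Delta_0$ formula with a parameter $p$. The game $\G_\theta(B,\psi,p)$ has $\omega$ rounds. In round $n$, Player I picks $a_n\in B$; Player II picks $b_n\in B$ and $\gamma_n<\theta$; and then they play a game on $\N$ of length $\gamma_n$, producing $x_n\in\N^{\gamma_n}$. Player II wins if $\psi(\langle (a_i,b_i,x_i):i\leq n\rangle,p)$ holds for some $n$.

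An admissible set $A$ with $\R\in A$ is \emph{$\theta$-reflecting} if, whenever $p\in A$ and II has no winning strategy in $\G_\theta(A,\psi,p)$, there is a transitive $B\in A$ with $\R,p\in B$ such that II has no winning strategy in $\G_\theta(B,\psi,p)$.
\end{definition}

For $\theta=\omega^2$ this is $\Pi^+_1$-reflection (Remark \ref{RemarkPiPlus}). We prove:

\begin{theorem}\label{Main}
The following are equivalent:
\begin{enumerate}
\item $\SIGMA^0_2$ games on $\N$ of length $\theta$ are determined;
\item there is a $\theta$-reflecting model of $\ad_{<\theta}$ containing $\R$.
\end{enumerate}
\end{theorem}

In (2), one may replace $\ad_{<\theta}$ by $\ad$ when $\theta=\omega^2$, and by $\ad_\R$ when $\theta=\omega^3$. There is a parallel result for open games (Theorem \ref{TheoremOpen}). The main tool is a level-by-level form of Blass' theorem \cite{Bl} that $\ad_\R$ is equivalent to $\ad_{\omega^2}$. It is restricted neither to $F_\sigma$ sets nor to indecomposable lengths. Write $\Game^\R_\lambda$ for the quantifier associated with games on $\R$ of length $\lambda$.

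\begin{theorem}\label{Transfer}
Let $\lambda$ be a countable limit ordinal. Let $\Gamma$ be $\SIGMA^0_\xi$ or $\DELTA^0_\xi$ for some $1\leq\xi<\omega_1$, or the class of Borel sets, or any other suitable pointclass (Definition \ref{DefSuitable}). The following are equivalent:
\begin{enumerate}
\item games on $\N$ of length $\omega\cdot\lambda$ with payoff in $\Gamma$ are determined;
\item games on $\R$ of length $\lambda$ with payoff in $\Gamma$ are determined, and so are games on $\N$ of length $\omega$ with payoff in $\Game^\R_\lambda\Gamma$.
\end{enumerate}
If $\lambda\geq\omega^2$, the second half of (2) follows from the first.
\end{theorem}

At length $\omega^2$, characterizations are known for clopen \cite{AgC}, open \cite{AgD,AgF}, $F_\sigma$ \cite{AgF}, $G_{\delta\sigma}$ \cite{AW}, and Borel \cite{AgB} games. For $\lambda=\omega$, Theorem \ref{Transfer} is proved in \cite{AgF} for $\SIGMA^0_2$, and it is remarked there that analogues for higher Borel classes follow from the theory of scales in $L(\R)$. Beyond $\omega^2$, the closest work is \cite{AgD}, where open determinacy at length $\omega^3$ is shown to yield a transitive model of $\kp+\ad_\R$ containing $\R$. For analytic payoffs and their differences, exact results at fixed countable lengths are due to Neeman \cite{Ne}, Trang and Woodin \cite{Tr}, Aguilera and M\"uller, and Aguilera and Gappo; see \cite{GM} for an account. Our methods come from Moschovakis' periodicity theorems \cite{Mo83,Mo09}, Martin's propagation of scales through long games \cite{Ma83}, and Wolfe's proof of $F_\sigma$-determinacy \cite{Wo}.

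\section{Preliminaries}
\subsection{Games of transfinite length}
We write $\R$ for $\N^\N$. A \emph{space} is a countable product of copies of $\N$, with the product topology. We consider games on $Y\in\{\N,\R\}$ of countable length $\gamma$ with payoff $A\subset X\times Y^\gamma$, where $X$ is a space of parameters. The parameter is regarded as the initial position. Player I (he) moves at even stages and Player II (she) at odd stages. Any other assignment of turns reduces to this one by inserting dummy moves. This changes the length to at most $2\cdot\gamma$, which equals $\gamma$ if $\gamma$ is a limit. In particular, the roles of the players can be exchanged.

A player \emph{can force} $Z$ from a position if he or she has a strategy all of whose plays from that position end in $Z$. For $A\subset X\times\R^\lambda$, we let $\Game^\R_\lambda A$ be the set of $p\in X$ from which I can force $A$, and $\Game^\R_\lambda\Gamma=\{\Game^\R_\lambda A:A\in\Gamma\}$. A game is \emph{short} if it is played on $\N$ and has length $\omega$. A game on $\R$ of length $\lambda$ can be simulated by one on $\N$ of length $\omega\cdot\lambda$, each real being played in a \emph{block} of $\omega$ moves.

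In the other direction, given $A\subset X\times\N^{\omega\cdot\gamma}$, let $H(A)$ be the following game on $\R$, with $\gamma$ rounds. In round $i$, II plays a real coding a strategy $\tau_i$ for her in a short game, and I replies with $y_i\in\R$. Let $y_i*\tau_i$ be the short run in which I plays the digits of $y_i$ and II follows $\tau_i$. Player I wins if the parameter followed by $\langle y_i*\tau_i:i<\gamma\rangle$ is in $A$. We arrange that every real codes a strategy, so the payoff is a continuous preimage of $A$.

\begin{lemma}[after Blass \cite{Bl}]\label{Blass}
If II wins $H(A)$, then she wins the game on $\N$ with payoff $A$. Suppose instead that $\Sigma$ is a winning strategy for I in $H(A)$ and that, for each position $h$ consistent with $\Sigma$ and consisting of complete rounds, the short game with payoff
\[O_h=\{y*\tau:\Sigma(h^\frown\tau)=y\}\]
is determined. Then I wins the game on $\N$ with payoff $A$.
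\end{lemma}
\begin{proof}
In the first case, II plays the $i$th block according to $\tau_i$. In the second, no strategy $\tau$ for II avoids $O_h$, so I can force $O_h$. He does so in the next block. If $x$ is the outcome, he extends $h$ by some $(\tau,y)$ with $\Sigma(h^\frown\tau)=y$ and $y*\tau=x$. At limits he takes unions. The resulting run of $H(A)$ follows $\Sigma$.
\end{proof}

\subsection{Reflection}
An admissible set $A$ with $\R\in A$ contains all hereditarily countable sets, as well as $\N^\gamma$ and $\N^{<\gamma}$ for $\gamma<\omega_1$. So a strategy which is winning in $A$ is winning in $V$. We need a weak form of reflection, akin to the collection principles for quantifiers in \cite{Ba}.

\begin{definition}
An admissible set $A$ with $\R\in A$ is \emph{$\theta$-admissible} if the following holds for all $\gamma<\theta$, all $p\in A$, and all $\Delta_0$ formulas $\psi$. If for every $B\in A$ Player II can force $\{x\in\N^\gamma:\forall a\in B\,\psi(x,a,p)\}$, then she can force $\{x\in\N^\gamma:\forall a\in A\,\psi(x,a,p)\}$.
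\end{definition}

Every $\theta$-reflecting set is $\theta$-admissible: apply Definition \ref{DefReflecting} to the game which II wins if $\gamma_0=\gamma$ and $\psi(x_0,a_1,p)$. By exchanging roles, $\theta$-admissibility gives the same implication for Player I when $\gamma$ is a limit.

\begin{remark}\label{RemarkPiPlus}
Player II wins $\G_\theta(B,\psi,p)$ exactly when the empty position enters a positive induction over $B$ which uses the quantifiers ``II can force in $\gamma$ moves,'' for $\gamma<\theta$. Thus only games shorter than $\theta$ are needed to state $\theta$-reflection.

If $\theta=\omega^2$, these quantifiers are finite strings of real quantifiers. Hence $\omega^2$-admissibility follows from $\Sigma$-reflection, and ``II wins $\G_{\omega^2}(B,\psi,p)$'' is an ordinary open game formula over $B$. By \cite{Mo72} and \cite{BGM}, such formulas express exactly the $\Sigma_1$ facts, with parameters in $B\cup\{B\}$, about the next admissible set, uniformly for transitive $B$ closed under pairing. So $\omega^2$-reflection is $\Pi^+_1$-reflection. This remark serves only to compare our results with those of \cite{AgF}.
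\end{remark}

\subsection{Norms and semiscales}
A \emph{norm} on $W\subset X$ is a map $\varphi:X\to\Ord\cup\{\infty\}$ which is finite (that is, not $\infty$) exactly on $W$. Write $x<^*_\varphi y$ if $\varphi(x)<\varphi(y)$, and $x\leq^*_\varphi y$ if $x\in W$ and $\varphi(x)\leq\varphi(y)$. If both relations are in $\Gamma$, then $\varphi$ is a \emph{$\Gamma$-norm}. A \emph{semiscale} on $W$ is a countable nonempty set of norms on $W$ such that $W$ contains the limit of every convergent sequence in $W$ on which each of these norms is eventually constant.

\begin{definition}\label{DefSuitable}
A pointclass $\Gamma$ is \emph{suitable} if
\begin{enumerate}
\item it contains the clopen sets and is closed under continuous preimages, finite unions and intersections, and countable joins $\{(n,x):x\in A_n\}$;
\item every set in $\Gamma$ has a semiscale consisting of $\Gamma$-norms.
\end{enumerate}
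\end{definition}

If $\varphi$ is a norm on $W$ and $\psi$ is a norm on a superset of $W$, let $\langle\varphi,\psi\rangle$ be the norm on $W$ which orders the pairs $(\varphi(x),\psi(x))$ lexicographically. Longer products are formed by iteration. If $\Gamma$ satisfies (1), products of $\Gamma$-norms are $\Gamma$-norms, since
\[x\leq^*_{\langle\varphi,\psi\rangle}y\iff x<^*_\varphi y\ \vee\ (x\leq^*_\varphi y\wedge x\leq^*_\psi y),\]
and likewise for $<^*$. We shall use the following observation twice.
\begin{equation}\label{Descent}
\parbox{0.85\textwidth}{If $\psi_n=\langle\varphi_0,\dots,\varphi_n\rangle$ and $r_{n+1}\leq^*_{\psi_n}r_n$ for all $n$, then each $\varphi_i$ is eventually constant on the sequence $(r_n)$.}
\end{equation}
Indeed, $\psi_i(r_n)$ is non-increasing for $n\geq i$. The next lemma is well known.

\begin{lemma}
The classes $\SIGMA^0_\xi$, $\DELTA^0_\xi$, and the class of Borel sets are suitable.
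\end{lemma}
\begin{proof}
We show by induction that each $A\in\SIGMA^0_\xi$ has a semiscale whose norms take their finite values in $\N$, each such value on a $\DELTA^0_\xi$ set. Such norms are $\SIGMA^0_\xi$-norms, and they are $\DELTA^0_\xi$-norms if $A\in\DELTA^0_\xi$.

Write $A=\bigcup_mB_m$, with $B_m$ clopen if $\xi=1$, and $B_m\in\PI^0_{\eta_m}$ for some $\eta_m<\xi$ otherwise. Let $m(x)$ be the least $m$ with $x\in B_m$. If $\xi=1$, this norm suffices. Otherwise write $B_m=\bigcap_jC_{m,j}$ with $C_{m,j}\in\SIGMA^0_{\eta_m}$, and take such semiscales $\{\varphi^{m,j}_i:i\in\N\}$ on $C_{m,j}$. For each $i$ and $j$, use the norm which sends $x$ to an integer coding $(m(x),\varphi_i^{m(x),j}(x))$.
\end{proof}

\subsection{Spector classes}
A \emph{Spector class} on $\R$ is a pointclass $\Lambda$ which contains the projective sets, is closed under continuous preimages, $\wedge$, $\vee$, $\exists^\R$ and $\forall^\R$, has $\R$-universal sets, and in which every set has a $\Lambda$-norm. Identifying $\R$ with $V_{\omega+1}$, we have the following case of the Companion Theorem.

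\begin{theorem}[Moschovakis {\cite[9E.1]{Mo74}}]\label{Companion}
Let $\Lambda$ be a Spector class on $\R$. There is an admissible structure $(M,\in,E)$, with $M$ transitive and $\R\in M$, such that the relations on $\R$ in $\Lambda$ are exactly those which are $\Sigma_1$ over $(M,\in,E)$ with parameters. Moreover, there is a $\Sigma_1$ function $\pi$ from a subset of $\R$ onto $M$.
\end{theorem}

We call $M$ the \emph{companion} of $\Lambda$. By $\Delta_1$-separation, a set of reals is in $M$ if, and only if, both it and its complement are in $\Lambda$.

\section{Norms on positions}\label{SectNorms}
In this section $\lambda$ is countable, infinite and additively indecomposable, $\Gamma$ is suitable, and $\Lambda=\Game^\R_\lambda\Gamma$. We assume:
\begin{equation}\tag{H}\label{H}
\parbox{0.85\textwidth}{Games on $\R$ of length $\lambda$ with payoff in $\Gamma$ are determined, and so are short games with payoff in $\Lambda$.}
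\end{equation}
Propagation of scales and definable strategies for long games go back to Martin \cite{Ma83}. We give full proofs, because it is essential here that they use only \eqref{H}, and no determinacy for long games on $\N$.

Call a game \emph{bounded} if it is played on $\R$ and has length ${<}\lambda$, or is played on $\N$ and has length ${\leq}\omega$. Any assignment of turns is allowed.

\begin{lemma}\label{Closure}
$\Lambda$ includes $\Gamma$ and is closed under continuous preimages, real quantifiers, and countable joins, unions and intersections. If one player in a bounded game has payoff in $\Lambda$, then the game is determined, and the set of initial positions from which that player wins is in $\Lambda$.
\end{lemma}
\begin{proof}
Preimages and joins are inherited from $\Gamma$. Consider a game on $\R$ of length $\gamma<\lambda$ in which I has payoff $\Game^\R_\lambda A$. Follow it by the game with payoff $A$. The result is a game of length $\gamma+\lambda=\lambda$ with payoff in $\Gamma$, and whoever wins it wins the original game. This proves the last assertion for games on $\R$. Real quantifiers are a special case, and together with joins they give countable unions and intersections. Short games are determined by \eqref{H}, and winning one is expressed by two real quantifiers.
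\end{proof}

Consider a game leading from positions in a space $P$ to positions in a space $P'$. Let $\varphi$ be a norm on $W'\subset P'$, and let $W\subset P$ be the set of positions from which I can force $W'$. We derive two norms on $W$. The first is the \emph{value} $v\varphi(p)$, the least ordinal $\zeta$ such that I can force $\varphi<\zeta$ from $p$ (and $\infty$ if there is none).

\begin{lemma}\label{Value}
If the game is bounded and $\varphi$ is a $\Lambda$-norm, then $v\varphi$ is a $\Lambda$-norm on $W$, and the relation $\varphi(p')<v\varphi(q)$ is in $\Lambda$.
\end{lemma}
\begin{proof}
By determinacy, $\varphi(p')<v\varphi(q)$ holds iff II can force from $q$ some $q'$ with $p'\leq^*_\varphi q'$. Next, $p\leq^*_{v\varphi}q$ iff I can force from $p$ some $p'$ with $\varphi(p')<v\varphi(q)$. Finally, I can force from $p$ some $p'<^*_\varphi q'$ iff $p\in W$ and $v\varphi(p)\leq\varphi(q')$. By determinacy, $p<^*_{v\varphi}q$ iff II can force from $q$ some $q'$ with this property. All these relations are in $\Lambda$ by Lemma \ref{Closure}.
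\end{proof}

The second norm comes from the comparison games of the periodicity theorems. In $C(p,q)$, two players F and S play the game on two boards, starting from $p$ and from $q$. At a turn of I, first F moves on the $q$-board and then S moves on the $p$-board. At a turn of II, first F moves on the $p$-board and then S moves on the $q$-board. Let $p'$ and $q'$ be the final positions. Put $p\preceq q$ if S can force $p'\leq^*_\varphi q'$.

\begin{lemma}\label{Comparison}
Suppose that the game is bounded and $\varphi$ is a $\Lambda$-norm, or that it is a game on $\R$ of length $\lambda$ and $\varphi$ is a $\Gamma$-norm. Then $\preceq$ is the relation $\leq^*_{c\varphi}$ of a $\Lambda$-norm $c\varphi$ on $W$.
\end{lemma}
\begin{proof}
Put $p\prec q$ if F can force $p'<^*_\varphi q'$ in $C(q,p)$. The comparison games are bounded in the first case and have length $\lambda$ in the second. So all games in this proof are determined, and $\preceq$ and $\prec$ are in $\Lambda$. Each of $p\preceq q$ and $p\prec q$ implies $p\in W$. If $p\in W$ and $q\notin W$, then S can use winning strategies for I from $p$ and for II from $q$, so $p\preceq q$. Composing two strategies of S along a middle board shows that $\preceq$ is transitive.

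There is no sequence $(p_n)$ with $p_0\in W$ and $p_n\not\preceq p_{n+1}$ for all $n$. Otherwise, take winning strategies $F_n$ for F in $C(p_n,p_{n+1})$ and play on infinitely many boards, the $n$th starting from $p_n$. At a turn of I, let $F_n$ move on board $n+1$, and use a strategy forcing $W'$ on board $0$. At a turn of II, let $F_n$ move on board $n$. Then $p_0'\in W'$ and $\varphi(p_0')>\varphi(p_1')>\cdots$, which is absurd.

Hence $\preceq$ is reflexive, total and wellfounded on $W$. Let $c\varphi$ be its rank function on $W$. It remains to see that $\prec$ is $<^*_{c\varphi}$. Clearly $p\prec q$ implies $p\in W$ and $q\not\preceq p$. Suppose $p\in W$ and $p\not\prec q$. Then S can force $\varphi(q')\leq\varphi(p')$ in $C(q,p)$. Composing this strategy with one witnessing $p\preceq p$ gives $q\preceq p$.
\end{proof}

The next lemma relates the two norms. Consider a game of limit length, starting at stage $\beta_0$, and cut it into bounded pieces at a cofinal sequence of stages $\beta_0<\beta_1<\cdots$. Let $\psi_n$ be norms on a set of final positions such that Lemma \ref{Comparison} applies to $\psi_n$ and the part of the game after $\beta_{n+1}$. Let $\chi_n=c\psi_n$ be the resulting norm on positions of length $\beta_{n+1}$. Let $v\chi_n$ be its value at positions of length $\beta_n$.

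\begin{lemma}\label{Diagram}
Let $q_n$ be positions of length $\beta_n$, not necessarily extending one another, with $\chi_n(q_{n+1})<v\chi_n(q_n)$ for all $n$. Let $\sigma$ be any strategy for I from $q_0$. Then there are final positions $r_n\supset q_n$ such that $r_0$ follows $\sigma$ and $r_{n+1}\leq^*_{\psi_n}r_n$ for all $n$.
\end{lemma}
\begin{proof}
We build $r_n$ on the $n$th of infinitely many boards. At step $n$, boards $0,\dots,n$ have been filled up to stage $\beta_n$, and board $n$ shows $q_n$. For $i<n$, boards $i+1$ and $i$ have followed, since stage $\beta_{i+1}$, a winning strategy $S_i$ for S in the game $C(q_{i+1},r_i\upharpoonright\beta_{i+1})$ for $\psi_i$.

These strategies combine into a strategy for I on board $n$. At a turn of I, $\sigma$ moves on board $0$, and $S_0,\dots,S_{n-1}$ successively answer on boards $1,\dots,n$. A move of II on board $n$ is answered by $S_{n-1},\dots,S_0$ on boards $n-1,\dots,0$. By hypothesis, I cannot force $\chi_n<\chi_n(q_{n+1})$ from $q_n$. So some play of the combined strategy reaches a position $q'$ of length $\beta_{n+1}$ with $q_{n+1}\leq^*_{\chi_n}q'$. Fill boards $0,\dots,n$ according to this play, put $q_{n+1}$ on board $n+1$, and let $S_n$ be a winning strategy for S in $C(q_{n+1},q')$.
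\end{proof}

\begin{theorem}\label{Propagation}
$\Lambda$ is suitable.
\end{theorem}
\begin{proof}
Let $A\subset X\times\R^\lambda$ be in $\Gamma$. We must find a semiscale on $\Game^\R_\lambda A$. Spell out each real move digit by digit. The game then has length $\omega\cdot\lambda$, and each block belongs to one player. For $\beta\leq\omega\cdot\lambda$, let $W_\beta\subset X\times\N^\beta$ be the set of positions from which I wins.

An interval $[\beta,\gamma)$ of stages is a game on $\R$ whose moves are its intersections with the blocks. This game is bounded if $\gamma<\omega\cdot\lambda$ and has length $\lambda$ otherwise. We form $c$ using these moves, unless the interval lies within one block; in that case we use single digits as the moves. The operation $v$ does not depend on this choice.

Let $\NN_\beta$, for $\beta\leq\omega\cdot\lambda$, be the least sets of norms such that:
\begin{enumerate}
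\item $\NN_{\omega\cdot\lambda}$ includes a fixed semiscale of $\Gamma$-norms on $A$, and each $\NN_\beta$ is closed under lexicographic products;
\item if $\psi\in\NN_\gamma$ and $\beta<\gamma$, then $c\psi\in\NN_\beta$ if $\gamma$ is a limit, and $v\psi\in\NN_\beta$ if $\gamma<\omega\cdot\lambda$, both being formed over $[\beta,\gamma)$;
\item if $\psi\in\NN_{\delta+1}$, then $\langle\psi,d\rangle\in\NN_{\delta+1}$, where $d$ is the last digit played;
\item if $\psi\in\NN_{\delta+1}$, II moves at stage $\delta$, and $i\in\N$, then $\langle v\psi,\psi^i\rangle\in\NN_\delta$, where $\psi^i(p)=\psi(p^\frown i)$.
\end{enumerate}
Each $\NN_\beta$ is a countable nonempty set of norms on $W_\beta$. They are $\Gamma$-norms if $\beta=\omega\cdot\lambda$, and $\Lambda$-norms otherwise, by Lemmas \ref{Value} and \ref{Comparison}. Call a convergent sequence in $W_\beta$ \emph{good} if every norm in $\NN_\beta$ is eventually constant on it.

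\begin{sublemma}
Let $\beta\leq\gamma\leq\omega\cdot\lambda$, $\varphi\in\NN_\gamma$, and $\zeta\in\Ord$. Suppose that $p$ is the limit of a good sequence $(p^k)$ in $W_\beta$ and that I can force $\varphi<\zeta$ from each $p^k$. Then I can force, from $p$, a position which is the limit of a good sequence in $W_\gamma$ all of whose terms satisfy $\varphi<\zeta$.
\end{sublemma}
\begin{proof}
We use induction on $\gamma$, and we may assume $\beta<\gamma$.

Let $\gamma=\delta+1$. By the induction hypothesis applied to $v\varphi\in\NN_\delta$ and $\zeta+1$, we may assume $\beta=\delta$. If II moves at $\delta$ and plays $i$, then $(p^k{}^\frown i)$ is as required, by (4). If I moves at $\delta$, let $i_k$ be the least $i$ minimizing $\varphi(p^k{}^\frown i)$. For $\psi\in\NN_\gamma$, the value $v\langle\varphi,d,\psi\rangle(p^k)$ determines both $i_k$ and $\psi(p^k{}^\frown i_k)$, and it is eventually constant. So $i_k$ is eventually equal to some $i$. Player I plays $i$, and a tail of $(p^k{}^\frown i)$ is as required.

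Let $\gamma$ be a limit. Choose $\beta=\beta_0<\beta_1<\cdots$ cofinal in $\gamma$. Take $\beta_1,\beta_2,\dots$ in the last block below $\gamma$ if there is one, and take them to be multiples of $\omega$ otherwise. Enumerate $\NN_\gamma$ as $\varphi=\varphi_0,\varphi_1,\dots$. Put $\psi_n=\langle\varphi_0,\dots,\varphi_n\rangle$ and $\chi_n=c\psi_n\in\NN_{\beta_{n+1}}$, so that $v\chi_n\in\NN_{\beta_n}$.

Player I proceeds as follows, starting from $p_0=p$ and $p_0^k=p^k$. Suppose the play has reached a position $p_n$ of length $\beta_n$, and he has chosen a good sequence $(p^k_n)_k$ converging to it. Discarding finitely many terms, we may assume that $v\chi_n$ has a constant value $\zeta_n$ on this sequence. By the induction hypothesis, I can force a position $p_{n+1}$ of length $\beta_{n+1}$ which is the limit of a good sequence $(p^k_{n+1})_k$ on which $\chi_n<\zeta_n$. He does so and chooses such a sequence.

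Let $r=\bigcup_np_n$ be the outcome. Enumerate the coordinates of $X\times\N^\gamma$. Choose a term $q_n$ of $(p_n^k)_k$ which agrees with $p_n$ on those of the first $n$ coordinates where $p_n$ is defined. Then $\chi_n(q_{n+1})<\zeta_n=v\chi_n(q_n)$. Apply Lemma \ref{Diagram} with a strategy $\sigma$ forcing $\varphi<\zeta$ from $q_0$. The resulting $r_n\supset q_n$ converge to $r$. They satisfy $\varphi(r_{n+1})\leq\varphi(r_n)<\zeta$, and they form a good sequence by \eqref{Descent}.
\end{proof}

Apply the sublemma with $\beta=0$, $\gamma=\omega\cdot\lambda$, and $\zeta$ above all finite values of $\varphi$. From the limit of any good sequence in $W_0$, Player I can force the limit of a good sequence in $A$, and such a limit belongs to $A$. So $\NN_0$ is a semiscale on $W_0=\Game^\R_\lambda A$.
\end{proof}

\begin{corollary}\label{Uniformization}
Every $A\subset X\times\R$ in $\Lambda$ is uniformized by a partial function with graph in $\Lambda$.
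\end{corollary}
\begin{proof}
Take a semiscale $\{\varphi_i:i\in\N\}$ of $\Lambda$-norms on $A$, and let $\psi_n(p,y)$ be the product of $\varphi_0(p,y),y(0),\dots,\varphi_n(p,y),y(n)$. Given $p$ in the projection of $A$, let $y_n$ minimize $\psi_n(p,\cdot)$. Then $y_m$ also minimizes it for $m\geq n$. So the $y_n$ converge to some $y$ with $(p,y)\in A$. This $y$ is the unique real such that, for each $n$, some $y'$ agrees with $y$ on the digits up to $n$ and satisfies $\forall y''\,(p,y')\leq^*_{\psi_n}(p,y'')$. This condition is in $\Lambda$.
\end{proof}

A \emph{$\Lambda$-strategy} for a game is a partial function, with graph in $\Lambda$, which is a winning strategy for I from every initial position from which he has one.

\begin{lemma}\label{Strategies}
A game on $\R$ of length $\gamma$ with payoff $A$ has a $\Lambda$-strategy if $\gamma<\lambda$ and $A\in\Lambda$, and also if $\gamma=\lambda$ and $A\in\Gamma$.
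\end{lemma}
\begin{proof}
We use induction on $\gamma$, for all spaces of parameters and assignments of turns. If $\gamma=\delta+1$, apply the induction hypothesis to the set of positions of length $\delta$ from which I wins. If the last move is his, use Corollary \ref{Uniformization} for it.

If $\gamma$ is a limit, choose $0=\beta_0<\beta_1<\cdots$ cofinal in $\gamma$. Take a semiscale $\{\varphi_i:i\in\N\}$ on $A$, consisting of $\Lambda$-norms in the first case and of $\Gamma$-norms in the second. Put $\psi_n=\langle\varphi_0,\dots,\varphi_n\rangle$, define $\chi_n$ as before Lemma \ref{Diagram}, and let
\[B_n=\{q\in X\times\R^{\beta_{n+1}}:\chi_n(q)<v\chi_n(q\upharpoonright\beta_n)\}.\]
Then $B_n\in\Lambda$ by Lemma \ref{Value}, and its elements are winning for I. Moreover, he can force $B_n$ from every winning position of length $\beta_n$. By the induction hypothesis, the game on $[\beta_n,\beta_{n+1})$ with payoff $B_n$ has a $\Lambda$-strategy. Concatenate these strategies.

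If a run $r$ follows them from a winning position, then Lemma \ref{Diagram} applies to $q_n=r\upharpoonright\beta_n$. The $r_n$ converge to $r$ and belong to $A$ for $n\geq1$. By \eqref{Descent}, $r\in A$.
\end{proof}

\section{Games on $\N$ and games on $\R$}
\begin{lemma}\label{Integer}
Let $\lambda$, $\Gamma$, $\Lambda$ be as in Section \ref{SectNorms}, and assume \eqref{H}. Let $A\subset X\times\N^{\omega\cdot\gamma}$, where either $\gamma<\lambda$ and $A\in\Lambda$, or $\gamma=\lambda$ and $A\in\Gamma$. Then the game on $\N$ with payoff $A$ is determined, has the same winner as $H(A)$, and has a $\Lambda$-strategy. The set of parameters from which I wins it is in $\Lambda$.
\end{lemma}
\begin{proof}
The game $H(A)$ is determined, and the set of parameters from which I wins it is in $\Lambda$. By Lemma \ref{Strategies}, it has a $\Lambda$-strategy $\Sigma$. The sets $O_h$ of Lemma \ref{Blass} are in $\Lambda$, uniformly in $h$, so they are determined. Thus the winner of $H(A)$ wins the game on $\N$.

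The strategy for I in the proof of Lemma \ref{Blass} involves two choices. One is a short strategy $\sigma$ forcing $O_h$. The other is a pair $(\tau,y)$ with $\Sigma(h^\frown\tau)=y$ and $y*\tau=x$. Both conditions are in $\Lambda$, so by Corollary \ref{Uniformization} the choices can be made by functions with graph in $\Lambda$. The move at a position $s$ is then $n$ iff there is an $h$, built by these functions from the completed blocks of $s$, whose associated $\sigma$ plays $n$ in the current block. This is one real quantifier followed by countably many conditions in $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Transfer}]
A short game with payoff $\Game^\R_\lambda A$ is won by whoever wins the game which consists of $\omega$ moves in $\N$ followed by the game on $\R$ with payoff $A$. The latter is simulated on $\N$ in $\omega+\omega\cdot\lambda=\omega\cdot\lambda$ moves. So (1) implies (2). If $\lambda\geq\omega^2$, it is also simulated on $\R$ in $\omega+\lambda=\lambda$ moves, which gives the last assertion.

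For the converse, we show by induction on $\lambda$, for all suitable $\Gamma$ at once, that (2) implies two things. First, $\Game^\R_\lambda\Gamma$ is suitable. Second, if $A\in\Gamma$ and I wins $H(A)$, then he wins the game on $\N$ with payoff $A$. Since $H(A)$ is determined, (1) then follows from Lemma \ref{Blass}.

If $\lambda$ is indecomposable, use Theorem \ref{Propagation} and Lemma \ref{Integer}. Otherwise write $\lambda=\lambda_0+\lambda_1$, with $\lambda_0$ infinite and indecomposable and $\lambda_1<\lambda$ a limit. Condition (2) holds for $\Gamma$ and $\lambda_1$, so $\Gamma_1=\Game^\R_{\lambda_1}\Gamma$ is suitable. Concatenating games shows that $\Game^\R_{\lambda_0}\Gamma_1=\Game^\R_\lambda\Gamma$ and that (2) holds for $\Gamma_1$ and $\lambda_0$. Thus $\Game^\R_\lambda\Gamma$ is suitable.

Let $A_1\in\Gamma_1$ be the set of positions of length $\omega\cdot\lambda_0$ from which I wins the remaining $\lambda_1$ rounds of $H(A)$. If I wins $H(A)$, then he wins $H(A_1)$. So he can force $A_1$ in the game on $\N$, and from there he wins by the induction hypothesis.
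\end{proof}

\section{Companions and reflection}\label{SectCompanions}
Write $\theta=\omega\cdot\lambda$, so that $\lambda$ is infinite and indecomposable. In this section we fix $1\leq\xi<\omega_1$ and assume that $\SIGMA^0_\xi$ games on $\N$ of length $\theta$ are determined. By Theorem \ref{Transfer}, \eqref{H} holds for $\Gamma=\SIGMA^0_\xi$. The class $\Lambda=\Game^\R_\lambda\SIGMA^0_\xi$ inherits universal sets from $\SIGMA^0_\xi$. By Lemma \ref{Closure} and Theorem \ref{Propagation}, it is a Spector class. Let $M$ be its companion, and let $\pi$ be as in Theorem \ref{Companion}. (The use of companions to obtain models of determinacy follows \cite{AgD}.)

\begin{lemma}\label{CompanionAD}
$M\models\ad_{<\theta}$. Moreover, if I wins a $\SIGMA^0_\xi$ game on $\R$ of length $\lambda$, then he has a winning strategy in $M$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be a $\Lambda$-strategy for a game which I wins. A position is inconsistent with $\Sigma$ iff, at some earlier turn of I, $\Sigma$ is defined and differs from the move made. So both consistency and inconsistency with $\Sigma$ are in $\Lambda$. Follow $\Sigma$ at consistent positions and play $0$ at the others. This is a total winning strategy with graph in $\Lambda$. Being total, it also has the complement of its graph in $\Lambda$, so it belongs to $M$. With Lemma \ref{Strategies}, this proves the second assertion.

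A game of length ${<}\theta$ can be padded to length $\omega\cdot\gamma$ for some $\gamma<\lambda$. If its payoff is in $M$, then the payoffs of both players are in $\Lambda$. By Lemma \ref{Integer}, it is determined and, exchanging roles if necessary, the winner has a $\Lambda$-strategy.
\end{proof}

To prove reflection, we code the elements of $M$ by reals. Fix $p\in M$. Let $D\in\Lambda$ be the set of $y$ such that $\pi(y)$ is a function from $\R$ onto a transitive set containing $\R$ and $p$. Every element of $M$ is in the range of such a function. Indeed, if $T\in M$ is transitive, then by $\Sigma$-reflection some restriction of $\pi$ belongs to $M$ and has range $T$.

By diagonalization, there is $U_0\in\Lambda$ whose complement is not in $\Lambda$. Let $U$ be the set of reals $y$ coding a pair $(y_0,y_1)\in D\times U_0$, and put $g_y=\pi(y_0)$ for such $y$. Then
\begin{equation}\label{NonSelfDual}
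U\in\Lambda\quad\text{and}\quad\R\setminus U\notin\Lambda.
\end{equation}
Fix a $\Lambda$-norm on $U$, with relations $<^*$ and $\leq^*$, and put
\[B_x=\{g_y(z):y<^*x,\ z\in\R\}.\]
If $x\notin U$, then $B_x=M$. If $x\in U$, then $\{y:y<^*x\}$ has complement $\{y:x\leq^*y\}$, so it belongs to $M$. By $\Sigma$-replacement, $B_x\in M$ in this case. Each $B_x$ is transitive, and it contains $\R$ and $p$ unless it is empty.

\begin{lemma}\label{CompanionAdmissible}
$M$ is $\theta$-admissible.
\end{lemma}
\begin{proof}
Suppose II can force $\{t\in\N^\gamma:\forall a\in B\,\psi(t,a,p)\}$ for each $B\in M$. The sets $S_x=\{t\in\N^\gamma:\exists a\in B_x\,\lnot\psi(t,a,p)\}$ are in $\Lambda$, uniformly in $x$. By Lemma \ref{Integer}, the set of $x$ such that I can force $S_x$ is in $\Lambda$. It is disjoint from $U$, so by \eqref{NonSelfDual} it omits some $x\notin U$. For this $x$ we have $B_x=M$, and II can force the complement of $S_x$ by determinacy.
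\end{proof}

The obstacle to arguing in the same way for $\G_\theta$ is that II also chooses elements of $B_x$. Player I has no means of verifying that a code of hers is illegitimate. We let him restart the game instead. This device does the work which the Harrington--Moschovakis theorem on non-monotone induction does in \cite{AgF}.

\begin{lemma}\label{CompanionReflecting}
If $\xi=2$, then $M$ is $\theta$-reflecting.
\end{lemma}
\begin{proof}
Write $\G(B)$ for $\G_\theta(B,\psi,p)$. Towards a contradiction, suppose that II wins $\G(B)$ for every transitive $B\in M$ containing $\R$ and $p$, but has no winning strategy in $\G(M)$.

Every statement in $\Lambda$ has a \emph{test}, that is, a $\SIGMA^0_2$ game of length $\theta$, uniform in the real parameters, which I wins if the statement is true and II wins otherwise. For $x\in\R$, we define a game $G_x$. The players play rounds as in $\G$, except that in place of elements of $B$ they play \emph{codes} $(y,z)\in\R^2$. If $y\in U$, the code denotes $g_y(z)$. There are three additional rules.
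\begin{enumerate}
\item After I plays a code $(y,z)$, II may \emph{challenge} it. The rest of the game is then the test of $y<^*x$.
\item After II plays a code $(y,z)$, I may \emph{object}. Everything played so far is then discarded, and the game restarts as $G_y$.
\item At the end of a round, II may \emph{claim victory}. The rest of the game is then the test of the following statement, which is $\Sigma_1$ over the companion structure: all codes played since the last restart denote, and $\psi$ fails for the decoded sequence of rounds.
\end{enumerate}
If a test is played, its winner wins $G_x$. Otherwise I wins.

The game can be played on $\N$ in $\theta$ moves. Reals are played in blocks. The decisions in (1)--(3) are natural numbers, and so are the ordinals $\gamma_n$, via an enumeration of $\theta$. There are at most $\omega$ rounds in all, each of length ${<}\theta$, and any moves left over are ignored. A test begins at a stage ${<}\theta$, so $\theta$ moves remain for it. Whether a test begins in a given round, which test it is, and where its parameters are written depend on finitely many digits. Thus the runs with no test form a closed set, and the others are divided into countably many clopen sets, on each of which the payoff is $\SIGMA^0_2$. So the payoff is $\SIGMA^0_2$, jointly in $x$ and the run. Hence $G_x$ is determined and, by Lemma \ref{Integer}, the set of $x$ such that I wins $G_x$ is in $\Lambda$. We contradict \eqref{NonSelfDual} by showing that this set is $\R\setminus U$.

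\begin{sublemma}
If $x\in U$, then II wins $G_x$.
\end{sublemma}
\begin{proof}
We use induction on the norm of $x$. Player II challenges any code $(y,z)$ for which $y<^*x$ fails, and wins the test. If the first code passes, then $B_x\neq\varnothing$, so she has a winning strategy in $\G(B_x)$. She follows it, using codes $(y,z)$ with $y<^*x$. If I objects, she wins $G_y$ by the induction hypothesis. If there is no challenge or objection, then $\psi$ eventually holds. She then claims victory and wins the test.
\end{proof}

\begin{sublemma}
If $x\notin U$, then II has no winning strategy in $G_x$.
\end{sublemma}
\begin{proof}
Let $\tau$ be one. We claim that some play following $\tau$ reaches a restart as $G_y$ with $y\notin U$. Suppose not. Consider the plays following $\tau$ in which I uses only codes that denote and never objects. In these plays, all of II's codes denote, since otherwise an objection would produce such a restart. She never challenges, since $y<^*x$ holds for every $y\in U$. As $\tau$ is winning, she must eventually claim victory, and she can do so only when $\psi$ holds. Every element of $M$ has a code, so $\tau$ yields a winning strategy in $\G(M)$, contrary to our assumption.

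After such a restart, $\tau$ is a winning strategy in $G_y$, so the claim applies again. Repeating it $\omega$ times, we obtain a run following $\tau$ in which no test is played. This run is won by I, a contradiction.
\end{proof}

The two sublemmas and the determinacy of $G_x$ prove the lemma.
\end{proof}

\section{$F_\sigma$-determinacy}\label{SectDeterminacy}
We turn to the converse. Fix multiples of $\omega$, $0=\beta_0<\beta_1<\cdots$, cofinal in $\theta$, and let $P=\bigcup_n\N^{\beta_n}$. In this section a \emph{position} is an element of $P$, and a \emph{step} is the game leading from a position to the next. Let $A$ be an admissible set with $\R\in A$, and let $\kappa=\Ord\cap A$. We assume:
\begin{equation}\label{Steps}
\parbox{0.85\textwidth}{For $s\in P$ and $Z\subset P$ in $A$, the step from $s$ in which II has payoff $Z$ is determined, and the statement that she wins it is $\Delta_1$ over $A$.}
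\end{equation}
This holds if $A$ satisfies determinacy for the lengths of the steps, since II then wins iff she has a winning strategy in $A$, iff I has none in $A$.

Suppose $Z=\bigcup_{\zeta<\kappa}Z^\zeta$, where $\zeta\mapsto Z^\zeta\subset P$ is $\Sigma_1$ over $A$. Write $Z=\{s:\exists a\in A\,\psi_Z(s,a)\}$, with $\psi_Z$ a $\Delta_0$ formula with parameters, and put $Z[B]=\{s:\exists a\in B\,\psi_Z(s,a)\}$. By $\Delta_0$-separation and $\Sigma$-collection,
\begin{equation}\label{Bounding}
\text{for each $B\in A$ there is $\zeta<\kappa$ with } Z[B]\subset Z^{<\zeta}:=\textstyle\bigcup_{\eta<\zeta}Z^\eta.
\end{equation}

For $X\subset P$, let $Y(X)$ be the set of positions from which II can force that some position in $X$ is reached (possibly at once).

\begin{lemma}\label{Open}
Let $A$ be $\theta$-admissible, and let $X\subset P$ be in $A$.
\begin{enumerate}
\item From each $s\in P\setminus Y(X)$, Player I can avoid $X$ forever.
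\item If $A$ is $\theta$-reflecting, then $Y(X)\in A$, and $X\mapsto Y(X)$ is $\Sigma_1$ over $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{Steps} and $\Sigma$-recursion, we may define in $A$
\[Y^\zeta=X\cup\{s\in P:\text{II can force $Y^{<\zeta}$ in one step from $s$}\}.\]
Let $Y=\bigcup_{\zeta<\kappa}Y^\zeta$. By induction on $\zeta$, $Y\subset Y(X)$. Let $s\notin Y$. For each $\zeta<\kappa$, I can force the complement of $Y^{<\zeta}$ in one step from $s$. By \eqref{Bounding}, he can force the complement of $Y[B]$ for each $B\in A$. By $\theta$-admissibility, he can force the complement of $Y$. Repeating this, he avoids $Y\supset X$ forever. So $Y=Y(X)$, and (1) holds.

For (2), suppose that $Y[B]\neq Y$ for every $B\in A$. Consider the following instance of $\G_\theta$, with $P$ among the parameters. Player II picks a position $s$, and Player I picks some $a$. They then play step after step from $s$, one step per round. Player II wins if $\lnot\psi_Y(s,a)$ and a position in $X$ is reached. Over any transitive $B\in A$ containing the parameters, II wins by picking $s\in Y\setminus Y[B]$. Over $A$ she has no winning strategy: if $s\in Y$, then I picks a witness $a$, and otherwise he avoids $X$. This contradicts $\theta$-reflection.

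So $Y=Y[B]$ for some $B\in A$, and by \eqref{Bounding} the recursion stabilizes below $\kappa$. Thus $Y(X)$ is the value of $Y^\zeta$ at any $\zeta<\kappa$ with $Y^\zeta=Y^{<\zeta}$, and this is a $\Sigma_1$ definition.
\end{proof}

We can now carry out Wolfe's argument \cite{Wo} in Solovay's inductive form, which is also the form used in \cite{AgF}.

\begin{lemma}\label{Wolfe}
If $A$ is $\theta$-reflecting, then $\SIGMA^0_2$ games of length $\theta$ are determined.
\end{lemma}
\begin{proof}
Let the payoff for I be $\bigcup_jC_j$, with each $C_j\subset\N^\theta$ closed. Let $T_j$ be the set of positions which have an extension in $C_j$. The sequence $(T_j)$ is definable from a real by real quantifiers, so it belongs to $A$. A run is in $C_j$ iff infinitely many of its positions are in $T_j$. By Lemma \ref{Open}(2), we may define by $\Sigma$-recursion in $A$
\[W^\zeta=\bigcup_{j\in\N}\Big(P\setminus Y\big(P\setminus(T_j\cup W^{<\zeta})\big)\Big).\]
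Let $W=\bigcup_{\zeta<\kappa}W^\zeta$.

Player I wins from each $s\in W^\zeta$, by induction on $\zeta$. Indeed, by Lemma \ref{Open}(1), there is a $j$ such that he can keep all positions from $s$ onwards in $T_j\cup W^{<\zeta}$. If the play enters $W^{<\zeta}$, he switches to a winning strategy. Otherwise the run is in $C_j$.

Now let $s\notin W$ and $j\in\N$. We claim that II can force, from $s$, a position outside $T_j\cup W$. Consider the following instance of $\G_\theta$. The players play step after step from $s$, until II uses her move $b_n$ to stop the play at the current position $t$. Player I then picks some $a$, and II wins if $t\notin T_j$ and $\lnot\psi_W(t,a)$. If she never stops, she loses. Given a transitive $B\in A$ containing the parameters, take $\zeta$ with $W[B]\subset W^{<\zeta}$. Since $s\notin W^\zeta$, II can force a position outside $T_j\cup W^{<\zeta}$, so she wins over $B$. By $\theta$-reflection, she wins over $A$. Her winning strategy must stop, and it can stop only outside $T_j\cup W$. This proves the claim.

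If the empty position is in $W$, then I wins. Otherwise II applies the claim for $j=0,1,2,\dots$ in turn, and plays arbitrarily if any moves remain afterwards. For each $j$, the run passes through a position outside $T_j$, so it is not in $C_j$.
\end{proof}

We can now prove Theorem \ref{Main}, in a slightly fuller form.

\begin{theorem}\label{MainRestated}
The following are equivalent:
\begin{enumerate}
\item $\SIGMA^0_2$ games on $\N$ of length $\theta$ are determined;
\item there is a $\theta$-reflecting model of $\ad_{<\theta}$ containing $\R$.
\end{enumerate}
If $\theta=\omega^{\alpha+1}$, then $\ad_{<\theta}$ may be replaced by $\ad_{\omega^\alpha}$. If $\theta=\omega^3$, it may be replaced by $\ad_\R$.
\end{theorem}
\begin{proof}
By Lemmas \ref{CompanionAD} and \ref{CompanionReflecting}, (1) implies (2). It also implies the variants, since $\ad_{\omega^2}$ implies $\ad_\R$. Conversely, a model as in (2) satisfies \eqref{Steps}, so Lemma \ref{Wolfe} gives (1). If $\theta=\omega^{\alpha+1}$, take $\beta_n=\omega^\alpha\cdot n$. Then \eqref{Steps} requires only $\ad_{\omega^\alpha}$.

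Finally, let $\theta=\omega^3$ and $A\models\ad_\R$. For $Z\subset\N^{\omega^2}$ in $A$, one of the players has a winning strategy in $A$ for $H(Z)$. If it is I, then the sets $O_h$ belong to $A$ and are determined. By Lemma \ref{Blass}, in either case the same player wins the game on $\N$ with payoff $Z$. So that game is determined, and its winner is $\Delta_1$ over $A$, which gives \eqref{Steps}.
\end{proof}

\section{Concluding Remarks}
The same arguments characterize open determinacy. For $\theta=\omega^3$, the next theorem turns the implication proved in \cite{AgD} into an equivalence, by identifying a collection principle to be added to $\kp+\ad_\R$.

\begin{theorem}\label{TheoremOpen}
The following are equivalent:
\begin{enumerate}
\item $\SIGMA^0_1$ games on $\N$ of length $\theta$ are determined;
\item there is a $\theta$-admissible model of $\ad_{<\theta}$ containing $\R$.
\end{enumerate}
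The hypothesis $\ad_{<\theta}$ may be replaced as in Theorem \ref{MainRestated}.
\end{theorem}
\begin{proof}
Lemmas \ref{CompanionAD} and \ref{CompanionAdmissible} show that (1) implies (2). For the converse, we may assume that II has the open payoff. Apply Lemma \ref{Open}(1) to the set $X$ of positions all of whose extensions she wins.
\end{proof}

There is also a characterization by models at every Borel level, although it refers to strategies and not to reflection.

\begin{theorem}\label{TheoremAllLevels}
Let $1\leq\xi<\omega_1$ and $\theta=\omega\cdot\lambda$. The following are equivalent:
\begin{enumerate}
\item $\SIGMA^0_\xi$ games on $\N$ of length $\theta$ are determined;
\item there is a transitive model $A$ of $\kp+\ad$ containing $\R$ such that, in each $\SIGMA^0_\xi$ game on $\R$ of length $\lambda$, either II has a winning strategy or I has one in $A$.
\end{enumerate}
\end{theorem}
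\begin{proof}
Theorem \ref{Transfer} and Lemma \ref{CompanionAD} show that (1) implies (2). The converse follows from Lemma \ref{Blass}, since the sets $O_h$ belong to $A$ whenever $\Sigma$ does.
\end{proof}

The bounds on $F_\sigma$-determinacy in terms of first-order theories, given in \cite{AgF} for length $\omega^2$, have the following counterpart.

\begin{corollary}
Among transitive sets containing $\R$, the existence of a model of $\kp+\ad_{<\theta}+\Sigma_1$-separation implies $\SIGMA^0_2$-determinacy for games of length $\theta$. This in turn implies the existence of a model of $\kp+\ad_{<\theta}$.
\end{corollary}
\begin{proof}
The second implication is Lemma \ref{CompanionAD}. For the first, $\Sigma_1$-separation puts the unions $Y$ and $W$ of Section \ref{SectDeterminacy} into $A$. By $\Sigma$-collection, both recursions stabilize below $\kappa$. The conclusions of Lemma \ref{Open} and the claim in the proof of Lemma \ref{Wolfe} then follow directly from \eqref{Steps} and the definitions, with no appeal to reflection.
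\end{proof}

Two problems are left open. We have not found a reflection principle which characterizes $\SIGMA^0_\xi$-determinacy at length $\theta$ for $\xi\geq3$. Nor do we have an analogue of Theorem \ref{Main} for decomposable lengths. For those of the form $\omega\cdot\lambda$ with $\lambda$ a limit, Theorem \ref{Transfer} still applies.

\end{document}
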